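\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}

\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\cp{\mathrm{cp}}
\def\rt{\mathrm{rt}}
\def\td{\mathrm{td}}

\begin{document}

\title{Highest number of moves in cut-and-paste sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cut-and-paste move removes a substring from a permutation and inserts it at any
position, possibly reversed. The number of moves needed to sort the worst permutation
of $n$ elements was known to lie between $\lfloor n/2\rfloor$ and $\lfloor 2n/3\rfloor$.
We show that it is $n/2+o(n)$. The same holds for sorting unsigned permutations by
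reversals and transpositions.

In fact, almost no reversing is necessary. For every $\eps>0$, every permutation can be
sorted by $(1/2+\eps)n$ block transpositions together with a number of pancake flips
that depends only on $\eps$.
\end{abstract}

\emph{Keywords\/}: Cut-and-paste sorting, Block transpositions, Reversals,
Burnt pancakes, Diameter of a Cayley graph

\section{Introduction}

The cut-and-paste sorting problem is due to Cranston, Sudborough and West~\cite{CSW}.
A permutation of $\{1,\dots,n\}$ is written as a string. A \emph{cut-and-paste move}
takes out a substring, possibly reverses it, and puts it back at an arbitrary position.
The problem is to find $\cp(n)$, the smallest number of moves sufficient to sort every
permutation of $n$ elements.

Two special moves are much studied in connection with genome rearrangements.
A \emph{transposition} exchanges two neighbouring substrings, and a \emph{reversal}
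reverses a substring in place. Let $\td(n)$ be the number of moves needed in the worst
case when only transpositions are allowed~\cite{BP}, and let $\rt(n)$ be this number
when both reversals and transpositions are allowed~\cite{WDM}. Clearly
\[
\cp(n)\leq \rt(n)\leq \td(n).
\]

Bafna and Pevzner~\cite{BP} proved $\td(n)\leq 3n/4$. Eriksson et al.~\cite{Eriksson}
improved this to $\lfloor(2n-2)/3\rfloor$ for $n\geq 9$, and Silva et al.~\cite{Silva}
recently lowered the bound by one for $n\equiv 1\pmod 3$, $n\geq 16$.
Eriksson et al.\ conjectured that $\td(n)=\lceil (n+1)/2\rceil$ for large $n$.
Elias and Hartman~\cite{EH} found permutations needing one more move, but it remains
open whether $\td(n)=n/2+o(n)$. Cranston, Sudborough and West~\cite{CSW} proved
\[
\lfloor n/2\rfloor\leq \cp(n)\leq\lfloor 2n/3\rfloor,
\]
and Korchmaros~\cite{Korchmaros} computed the cut-and-paste distances for $n\leq 10$.
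To our knowledge, no upper bound with a leading constant below $2/3$ has been published
for any of the three functions.

We determine the leading constant for the first two of them, see Table~\ref{tab:bounds}.
A reversal of a prefix is called a \emph{flip}, as in pancake sorting~\cite{GP}.
Our main result, Theorem~\ref{thm:main}, says that for every $\eps>0$ there is a
constant $K$ such that every permutation of $n$ elements can be sorted by at most
$(1/2+\eps)n$ transpositions and at most $K$ flips. We do not know how to dispense with
the flips, so we obtain no new bound on $\td(n)$.

\begin{table}[ht]
\centering
\begin{tabular}{l ll l}
 & lower bound & earlier upper bound & Corollary~\ref{cor:main}\\
\hline
$\cp(n)$ & $\lfloor n/2\rfloor$ \cite{CSW} & $2n/3+O(1)$ \cite{CSW,Eriksson} & $n/2+o(n)$\\
$\rt(n)$ & $\lfloor n/2\rfloor$ \cite{CSW} & $2n/3+O(1)$ \cite{Eriksson} & $n/2+o(n)$\\
\end{tabular}
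\caption{bounds on $\cp(n)$ and $\rt(n)$}
\label{tab:bounds}
\end{table}

We start from two ideas in Cibulka's study of pancake sorting~\cite{Cibulka}.
The first is to contract pancakes that are already correctly joined into one burnt
pancake, even if the original pancakes are unburnt; see also~\cite{CB,GP}.
The second, which appears there as a heuristic, is to choose an unproductive move so
that a long run of productive moves can follow it. In Section~\ref{sec:perform} we
combine them to show that a sequence of moves that is legal only locally can be
carried out at a small extra cost.

It then remains to find a locally legal sequence of $n/2$ moves.
In Section~\ref{sec:mirror} we observe that a stack and its mirror image can be sorted
together with one transposition for every two pancakes. In Section~\ref{sec:schedule}
we let the parts of one large stack serve as mirror images of each other.
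The results are put together in Section~\ref{sec:main}.

We also use the standard description of a transposition as multiplication by a
$3$-cycle (see e.g.~\cite{Silva}). The permutation $\sigma$ below describes the cycle
graph of~\cite{BP}. Chen and Reidys~\cite{CR1,CR2} studied block moves acting on the
boundary of a ribbon graph, and they translated reversals of signed permutations into
block interchanges. The greedy addition of edges between distant vertices is the
classical method of constructing graphs of large girth~\cite{ErdosSachs}.

\section{Terminology and notation}

We view a permutation as a stack of the pancakes $V=\{1,\dots,n\}$ and treat all the
pancakes as burnt. Thus pancake $x$ has two \emph{sides}, $x^-$ and $x^+$.
A transposition keeps the orientations of the pancakes, while a flip turns over the
pancakes it moves. In the input stack and in the sorted stack $I_n$, every pancake $x$
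has $x^-$ on top. Products of permutations are read from right to left.

A \emph{configuration} is a perfect matching of the sides, and its edges are
\emph{joints}. The \emph{distance} $|G\setminus G'|$ of configurations $G$ and $G'$
is a metric. The joints together with the pairs $\{x^-,x^+\}$ form disjoint cycles,
called \emph{rings}. A \emph{segment} is a sequence of distinct pancakes consecutive
on a ring, together with the \emph{inner} joints between them. Its two remaining sides
are its \emph{ends}. The configuration $G(W)$ of a stack $W$ consists of the pairs of
touching sides and of the pair formed by the top and the bottom side of the stack.
For a permutation $p$ of $V$, let $G(p)$ consist of the joints $\{x^+,(px)^-\}$.

\begin{lemma}
\label{lem:contract}
If $G(W)$ and $G(W')$ have distance at most $d$, then $W$ can be transformed to $W'$
by at most $2d+2$ transpositions and at most one flip.
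\end{lemma}
\begin{proof}
Cut $W$ between every two touching sides that do not touch in $W'$. This gives at most
$d+2$ pieces, each of which appears in $W'$, possibly upside down. Contract each piece
to one burnt pancake. Any reordering of these pancakes takes at most $d+1$
transpositions. We bring the wrongly oriented ones to the top, flip them, and reorder
once more.
\end{proof}

A \emph{switch} $h$ consists of six distinct sides $u_1,v_1,u_2,v_2,u_3,v_3$, with
indices taken modulo $3$. Its \emph{old joints} are $\{u_i,v_i\}$ and its
\emph{new joints} are $\{u_i,v_{i+1}\}$. If $G$ contains the old joints, then $G\cdot h$
is obtained by replacing them with the new ones. Deleting the old joints from the rings
of $G$ that contain them leaves three segments, the \emph{arcs} of $h$ in $G$.
An arc is \emph{proper} if its ends are $v_i$ and $u_{i+1}$ for some $i$.
For $B\subseteq V$, the switch is \emph{$B$-safe} in $G$ if each of its arcs that
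avoids $B$ is proper. A switch with three proper arcs is a transposition within one
ring, so a safe switch looks like a transposition as long as we do not look past $B$.

A \emph{schedule} with $T$ \emph{rounds} is a sequence of configurations
$G_0,\dots,G_T$ with $G_t=G_{t-1}\cdot H_t$. Here $H_t$ is a set of switches with no
common sides, whose old joints lie in $G_{t-1}$. The configurations $G_{t-1}\cdot J$
with $J\subseteq H_t$ are \emph{intermediate}. The schedule is \emph{$B$-safe} if
\begin{itemize}
\item every ring of $G_0$ meets $B$, and
\item every $h\in H_t$ is $B$-safe in $G_{t-1}\cdot J$ for all
$J\subseteq H_t\setminus\{h\}$.
\end{itemize}

\begin{observation}
\label{obs:rings}
In a $B$-safe schedule, every ring of every intermediate configuration meets $B$.
\end{observation}
\begin{proof}
Apply the switches one by one. Let $h$ be $B$-safe in $G$, and suppose that a ring of
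$G\cdot h$ containing a new joint avoids $B$. This ring consists of proper arcs.
The arc from $v_i$ to $u_{i+1}$ is followed by the arc starting at $v_{i+2}$, so all
three arcs occur. With the old joints they form a ring of $G$ avoiding $B$.
\end{proof}

\section{Performing a safe schedule}
\label{sec:perform}

\begin{theorem}
\label{thm:perform}
For every $\eps\in(0,1)$ and $T\geq1$ there is $K$ such that the following holds for all
sufficiently large $n$. Let $G_0,\dots,G_T$ be a $B$-safe schedule with $m\leq n$
switches. Let $W$ and $W'$ be stacks such that $G(W)$ is within distance $d$ of $G_0$
and $G(W')$ is within distance $d$ of $G_T$. Then $W$ can be transformed to $W'$ by at
most $K$ flips and at most
\[
m+4(d+|B|)+\eps n
\]
transpositions.
\end{theorem}

\begin{proof}
Fix an even integer $k\geq 100/\eps$, let $\delta:=\eps/(24T)$, and fix a power of two
$s\geq 200k^4/\delta$. Let
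\[
R:=\lceil 1000s/\delta\rceil,\qquad \Delta:=\lceil 3n/R\rceil .
\]
For large $n$ we have $\Delta\leq 4n/R$. The constants hidden in $O(1)$ depend only on
$\eps$ and $T$. We first get rid of the set $B$.

\begin{lemma}
\label{lem:rename}
The sides $x^+$ with $x\in B$ can be renamed among themselves, throughout the schedule,
so that the following holds.
\begin{enumerate}[(a)]
\item Every intermediate configuration has $O(1)$ rings with at most $R$ pancakes.
\item Apart from $O(1)$ \emph{exceptional} switches, if $h\in H_t$ and
$J\subseteq H_t\setminus\{h\}$, then every arc of $h$ in $G_{t-1}\cdot J$ with at most
$R$ pancakes is proper.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the graph on the sides whose edges are all the joints of $G_0,\dots,G_T$ and
the pairs $\{x^-,x^+\}$ with $x\notin B$. We add to it a perfect matching between the
minus sides and the plus sides of $B$. As long as some unmatched $x^-$ and $y^+$ have
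distance more than $2R+2$ in the current graph, we join them. The degrees are at most
$T+2$, so only $O(1)$ sides remain. We match these arbitrarily by \emph{leftover} edges.
For every added edge $\{x^-,y^+\}$ we rename $y^+$ to $x^+$. The added edges have now
become the pancakes of $B$.

Consider a closed walk of length at most $2R+2$ that uses some added edge and uses no
added edge twice. It must use a leftover edge, since otherwise the last added of its
edges joined two sides that were too close.

A ring or an arc that avoids $B$ is not affected by the renaming. By
Observation~\ref{obs:rings}, every ring therefore still meets $B$. A ring with at most
$R$ pancakes thus contains a leftover edge, which proves (a). An improper arc also meets
$B$. Its ends are connected by at most three old and new joints of its switch, so if it
has at most $R$ pancakes, it contains a leftover edge. Only $O(1)$ switches have a side
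within distance $2R$ of a leftover edge, which proves (b).
\end{proof}

From now on we use the renamed schedule. The renaming changes at most $|B|$ joints in
each of $G_0$ and $G_T$.

Next we show how to obtain a long run of useful transpositions. Read a stack cyclically
from top to bottom and let $Z$ map each pancake to its successor. A $3$-cycle
$\gamma=(a_1\,a_2\,a_3)$ is \emph{positive} if $a_1,a_2,a_3$ occur in this cyclic order,
and \emph{negative} otherwise. To \emph{perform} a positive $3$-cycle means to make the
transposition with cuts below $a_1$, $a_2$ and $a_3$. This changes $Z$ to $Z\gamma$ and
reverses the cyclic order of the three intervals between the cuts.
A \emph{preparation} cuts the cyclic order into at most six intervals and reorders them.
It changes at most six values of $Z$ and takes at most six transpositions.

\begin{lemma}
\label{lem:run}
Suppose we are given more than $12k^4n/s$ disjoint negative $3$-cycles, and any two
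pancakes of the same $3$-cycle have cyclic distance at least $s$. Then after one
preparation some $k$ of the $3$-cycles can be performed in a row.
\end{lemma}
\begin{proof}
Name the pancakes of each $3$-cycle $a,b,c$ in their cyclic order so that the interval
from $a$ to $b$ is the shortest of the three. Let its length lie in $[2^j,2^{j+1})$;
then $2^j\geq s$. For each $j$, divide the stack into at most $2n/2^j$ windows of $2^j$
consecutive pancakes, the last window possibly shorter. The pancakes $a,b,c$ lie in
three different windows, and the window of $b$ is one of the three that follow the
window of $a$. The number of possibilities for $j$ and the windows of $a$ and $b$ is at
most
\[
\sum_{j:\ 2^j\geq s}\frac{6n}{2^j}=\frac{12n}{s}.
\]
So some $k^4$ of the $3$-cycles agree in all of these. Their pancakes $a$, $b$ and $c$
lie in three disjoint intervals, one for each letter. Every sequence of $N^2$ distinct
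numbers has a monotone subsequence of length $N$~\cite{ES}. Using this twice, we find
$k$ of the $3$-cycles, numbered $1,\dots,k$, whose numbers are monotone along each of
the three intervals. After possibly reversing the numbering and rotating the letters,
there are two cases.

\begin{itemize}
\item
The cyclic order is $a_1\dots a_k\,b_1\dots b_k\,c_k\dots c_1$. The preparation changes
it to $a_1\dots a_k\,c_k\dots c_1\,b_1\dots b_k$, where all the $3$-cycles are positive.
No other listed pancake lies between $c_1$ and $b_1$, so performing the first $3$-cycle
does not change the cyclic order of the others. We can thus perform $1,2,\dots,k$.

\item
The cyclic order is $a_1\dots a_k\,b_1\dots b_k\,c_1\dots c_k$. Cut it into intervals
$X_1,\dots,X_6$ ending with $a_{k/2},a_k,b_{k/2},b_k,c_{k/2},c_k$, and reorder them as
\[
X_1X_2\quad X_5X_4\quad X_3X_6 .
\]
Each of the three groups lists the numbers $1,\dots,k$ in increasing order.
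The first $k/2$ of the $3$-cycles are positive and the rest are negative.
Performing the remaining $3$-cycle with the lowest or the highest number keeps the rest
of each group together and changes the signs of all the other remaining $3$-cycles.
We can thus perform $1,k,2,k-1,\dots$ \qedhere
\end{itemize}
\end{proof}

We now describe the algorithm. It keeps a stack and an intermediate configuration $G$,
initially $W$ and $G_0$, and treats the rounds in order. While at least $\delta n$
non-exceptional switches of the current round have not been applied to $G$, it runs a
\emph{stage}. When fewer remain, all the remaining switches of the round are
\emph{skipped}: they are applied to $G$ and the stack is left unchanged. After the last
round, the stack is transformed to $W'$ by Lemma~\ref{lem:contract}.

A stage has two parts.

\begin{enumerate}[I.]
\item
By Lemma~\ref{lem:rename}(a), deleting at most $2n/R+O(1)\leq\Delta$ joints cuts $G$
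into segments with at most $R$ pancakes each. Orient the segments independently and
uniformly at random and pile them into a stack $W_1$. A remaining non-exceptional switch
of the round is \emph{aligned} if none of its old joints was deleted and each $u_i$ is
the lower side of its pancake in $W_1$.

Two consecutive old joints of such a switch within one segment bound an arc, which is
proper by Lemma~\ref{lem:rename}(b). Hence they require the same orientation of the
segment. A switch with no deleted old joint is therefore aligned with probability at
least $1/8$. We fix $W_1$ with at least $(\delta n-\Delta)/8$ aligned switches and
transform the current stack to $W_1$ by Lemma~\ref{lem:contract}.

\item
To an aligned switch $h$ we assign $\gamma_h=(a_1\,a_2\,a_3)$, where $u_i$ is the lower
side of $a_i$. These $3$-cycles are disjoint. Whenever we perform $\gamma_h$ on the
stack, we also apply $h$ to $G$. We repeat the following until at least $k\Delta$ of
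them have been performed. If some unperformed $\gamma_h$ is positive, we perform it.
Otherwise we make a preparation and perform $k$ of them by Lemma~\ref{lem:run}.
\end{enumerate}

We have to check that Lemma~\ref{lem:run} applies. Let $J$ be the set of switches applied
so far in the stage, let $Z_1$ be the successor map of $W_1$, and let
$P:=Z_1\prod_{h\in J}\gamma_h$. The configuration $G(W_1)\cdot J$ joins the lower side
of each $x$ to the upper side of $Px$, and its distance from the current $G$ is at most
$\Delta$. Performing $\gamma_h$ multiplies both $Z$ and $P$ by $\gamma_h$ from the right,
so it does not change the number of points at which they differ. A stage has at most
$\Delta$ preparations. Thus at any time in part II, at most $7\Delta$ joints of the
stack are \emph{foreign}, that is, not in $G$.

Let $\gamma_h=(a_1\,a_2\,a_3)$ be unperformed and negative, so that going down from
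$a_i$ we meet $a_{i-1}$ before $a_{i+1}$. Suppose we meet it after fewer than $s$ steps.
If none of the joints below $a_i,Za_i,\dots,a_{i-1}$ were foreign, then
$Za_i,\dots,a_{i-1}$ would be an arc of $h$ in $G$ with ends $v_i$ and $u_{i-1}$.
This contradicts Lemma~\ref{lem:rename}(b). Hence at most $7s\Delta$ of the negative
$3$-cycles violate the distance condition. When no unperformed $3$-cycle is positive,
the number of those that satisfy the condition is at least
\[
\frac{\delta n-\Delta}{8}-k\Delta-7s\Delta\ \geq\ \frac{\delta n}{8}-\frac{32sn}{R}
\ >\ 0.06\,\delta n\ \geq\ \frac{12k^4n}{s},
\]
as required.

It remains to count the moves. The number $N$ of stages is at most $n/(k\Delta)$.
Lemma~\ref{lem:contract} is used $N+1$ times, so there are at most $N+1\leq R$ flips and
we can take $K:=R$. At most $T\delta n+O(1)$ switches are skipped, and each changes
three joints of $G$. The distances in all the uses of Lemma~\ref{lem:contract} therefore
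sum to at most
\[
2(d+|B|)+8\Delta N+3T\delta n+O(1).
\]
The preparations take at most $6\Delta N$ transpositions and the performed $3$-cycles at
most $m$. In total, the number of transpositions is at most
\[
m+4(d+|B|)+\frac{22n}{k}+6T\delta n+O(1)\ \leq\ m+4(d+|B|)+\eps n . \qedhere
\]
\end{proof}

\section{A stack and its mirror image}
\label{sec:mirror}

The idea of this section is easiest to see for a permutation $\pi$ with $\pi_n=n$.
Its mirror image followed by $\pi$ itself can be read as a string of nested brackets
\[
[_{\pi_n}\ \cdots\ [_{\pi_2}\ [_{\pi_1}\ ]_{\pi_1}\ ]_{\pi_2}\ \cdots\ ]_{\pi_n}.
\]
This string describes a rooted tree, namely the path in which $\pi_{i+1}$ is the parent
of $\pi_i$. Moving a subtree to a new parent is a transposition of the string. If we
make $x+1$ the parent of $x$ for $x=n-1,\dots,1$, then both halves become sorted after
at most $n-1$ transpositions. We need a version of this process in which the mirror
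image of a pancake is given by an abstract pairing.

A \emph{paired system} is a set of pancakes with permutations $p$, $q$ and
$\sigma:=q^{-1}p$, an involution $\varphi$ commuting with $\sigma$, and a
\emph{labelling} $\lambda$ with values in $\Z_2$. The labelling is constant on the cycles
of $\sigma$. A pancake $x$ is \emph{paired} if $\varphi x\neq x$, and then we require
$\lambda(\varphi x)\neq\lambda(x)$. One should think of $p$ and $q$ as the successor maps
of the input and of the sorted stack.

Let $U$ be a $\varphi$-invariant set of paired pancakes. For each paired $x$ with
$\lambda(x)=0$, let $\langle x\rangle$ stand for the two terms $(\varphi x)^+,x^+$ and
define the list
\[
S_x:=\Big(\ (p\varphi x)^-,\quad \langle x\rangle\text{ if }x\notin U,\quad
\langle\sigma x\rangle\text{ if }\sigma x\in U,\quad (px)^-\ \Big).
\]
It has two, four or six terms. The configuration $G[U]$ joins the first term of each
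list to the second, the third to the fourth and the fifth to the sixth. It also contains
$\{x^+,(px)^-\}$ for every unpaired $x$. Each side is used exactly once.
We have $G[\emptyset]=G(p)$. If $U$ contains all the paired pancakes, then $G[U]$
contains $\{x^+,(qx)^-\}$ for every paired $x$.

Let $x\notin U$ be paired with $\lambda(x)=0$. Adding $x$ and $\varphi x$ to $U$ moves
$\langle x\rangle$ from $S_x$ to $S_{\sigma^{-1}x}$, whose last term is $(qx)^-$.
If $\sigma x=x$, nothing changes. Otherwise the change is the switch $h_x$ with
\begin{align*}
u_1&=(p\varphi x)^-, & v_1&=(\varphi x)^+,\\
u_2&=x^+, & v_2&=\text{the term following $x^+$ in $S_x$},\\
u_3&=\text{the term preceding $(qx)^-$ in $S_{\sigma^{-1}x}$}, & v_3&=(qx)^- .
\end{align*}

Given $p$, $q$ and $\lambda$ on $V$, the \emph{double} is the paired system on
$V\times\Z_2$ in which $p$ and $q$ act on the first coordinate,
$\varphi(x,j)=(x,j+1)$ and $\lambda(x,j)=\lambda(x)+j$. For $U\subseteq V$ we write
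$\widetilde G[U]$ for its configuration $G[U\times\Z_2]$, and we define the map
\[
F_U(x):=\begin{cases} qx & \text{if } x\in U,\\ px & \text{otherwise.}\end{cases}
\]

\begin{lemma}
\label{lem:double}
Let $x\in V\setminus U$ with $\sigma x\neq x$, and let $h=h_{(x,\lambda(x))}$ be the
switch leading from $\widetilde G[U]$ to $\widetilde G[U\cup\{x\}]$. Suppose that
$A\subseteq V$ meets every cycle of $F_U$ and of $F_{U\cup\{x\}}$. Then $h$ is
$(A\times\Z_2)$-safe in $\widetilde G[U]$, and at least one of its arcs meets
$A\times\Z_2$.
\end{lemma}
\begin{proof}
Call $z$ a \emph{child} of $y$ if $F_U(z)=y$. For $y\in V$ let $j=\lambda(p^{-1}y)$, and
read the list $S_{(p^{-1}y,\,j)}$ forwards if $j=0$ and backwards if $j=1$. We obtain
\[
(y,1)^-,\ (z_1,1)^+,\ (z_1,0)^+,\ \dots,\ (z_e,1)^+,\ (z_e,0)^+,\ (y,0)^-,
\]
where $z_1,\dots,z_e$ are the children of $y$ and $0\leq e\leq2$. Direct the joints in
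the order of reading. This directs the rings consistently: each $(z,1)$ is crossed from
plus to minus, and each $(z,0)$ from minus to plus. The pancakes $(z,1)$ and $(z,0)$ play
the roles of the brackets $[_z$ and $]_z$.

If $z$ is not on a cycle of $F_U$, its descendants form a finite tree. By induction on
the size of this tree, the ring runs from $(z,1)$ to $(z,0)$ through both copies of all
the descendants of $z$. If $y$ is on a cycle, it has exactly one child $z$ on this cycle.
The ring of $(y,1)$ continues through the trees of the earlier children to $(z,1)$, and
the ring of $(z,0)$ continues through the trees of the later children to $(y,0)$.
This accounts for all the pancakes. Hence every ring of $\widetilde G[U]$ contains a copy
of each vertex of some cycle of $F_U$, and so it meets $A\times\Z_2$. The same holds for
$\widetilde G[U\cup\{x\}]$. In particular, some arc of $h$ meets $A\times\Z_2$.

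Since $\lambda(\sigma^{-1}x)=\lambda(x)$, the two lists changed by $h$ are read in the
same direction. So the old joints are either all directed from $u_i$ to $v_i$, or all
from $v_i$ to $u_i$. Every arc therefore has one $u$-end and one $v$-end. An improper arc
has ends $u_i,v_i$ or $u_i,v_{i+1}$. Together with an old or a new joint it forms a whole
ring of one of the two configurations, and so it meets $A\times\Z_2$.
\end{proof}

\section{A safe schedule with $n/2$ switches}
\label{sec:schedule}

\begin{theorem}
\label{thm:schedule}
For every $\eps\in(0,1)$ there is $T$ such that the following holds for all sufficiently
large $n$ and every input stack $W$. There are a set $B$ with $|B|\leq\eps n$ and a
$B$-safe schedule with $T$ rounds and at most $n/2$ switches, whose first and last
configurations are within distance $\eps n$ of $G(W)$ and $G(I_n)$, respectively.
\end{theorem}

\begin{proof}
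Fix integers $L\geq 7/\eps$ and $\ell\geq2$ with $2\ell e^{-\ell/L}\leq 1/L$, and let
$r:=200L\ell^2$. The hidden constants in this proof depend only on $\eps$.
We will turn $V$ into a paired system that locally imitates its own double.

Let $p_0$ be the cyclic successor map of $W$ and let $q$ be that of $I_n$, so that
$G(W)=G(p_0)$ and $G(I_n)=G(q)$. Cut each cycle of $q^{-1}p_0$ of length $m>L$ into
$\lceil m/L\rceil\leq 2m/L$ intervals of length at most $L$, and close each interval to a
cycle. Call the resulting permutation $\sigma$ and let $p:=q\sigma$. Then $p$ differs
from $p_0$ in at most $2n/L$ points. Let $B_1$ consist of these points, the multiples of
$L$, and $n$. Every cycle of $p$ or of $q$ meets $B_1$, because $p_0$ and $q$ are single
cycles.

Let $\Lambda$ be the graph on $V$ with the edges $\{x,px\}$ and $\{x,qx\}$. Its degrees
are at most $4$, so it has a colouring with $5^r$ colours in which distinct vertices at
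distance at most $r$ have different colours. Let $T_0:=5^rL$. The \emph{time}
$\tau(x)\in\{1,\dots,T_0\}$ is the rank of the pair $((-x)\bmod L,\ \text{colour of }x)$
in the lexicographic order of all possible pairs. Then
\begin{enumerate}
\item[(T1)] two pancakes with equal times and at distance at most $r$ in $\Lambda$
coincide;
\item[(T2)] $\tau(qx)<\tau(x)$ for every $x\notin B_1$.
\end{enumerate}
Let $U_t:=\{x:\tau(x)\leq t\}$ and suppose $U_{t-1}\subseteq U\subseteq U_t$. By (T2), a
cycle of $F_U$ avoiding $B_1$ would be contained in $U$ or disjoint from it. It would
then be a cycle of $q$ or of $p$, which is impossible. Thus
\begin{equation}
\label{eq:cycles}
\text{$B_1$ meets every cycle of $F_U$ whenever $U_{t-1}\subseteq U\subseteq U_t$.}
\end{equation}

Let $\kappa(x)$ record $\tau(x)$ and whether $x\in B_1$. We will use \emph{words} in the
letters $p^{\pm1},q^{\pm1},\varphi$. A word without $\varphi$ is \emph{plain}.
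Let $\Lambda_\varphi$ be $\Lambda$ with the additional \emph{$\varphi$-edges}
$\{x,\varphi x\}$ for paired $x$. A \emph{backtrack} is a walk in $\Lambda_\varphi$
consisting of a $\varphi$-edge, a walk in $\Lambda$ that starts and ends on the same
cycle of $\sigma$, and one more $\varphi$-edge.

\begin{lemma}
\label{lem:pairing}
There are $\lambda$ and $\varphi$ that make $V$ a paired system with $O(\sqrt n)$
unpaired pancakes and with the following properties.
\begin{enumerate}[(a)]
\item If $x$ is paired and $g$ is a plain word of length at most $r$, then
$\kappa(g\varphi x)=\kappa(gx)$ and $\lambda(g\varphi x)=\lambda(gx)+1$.
\item Every walk in $\Lambda_\varphi$ of length at most $r$ that uses a $\varphi$-edge,
and that starts and ends on the same cycle of $\sigma$, contains a backtrack.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a pancake $x_C$ on each cycle $C$ of $\sigma$, and label the cycles independently and
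uniformly at random. The \emph{type} of $C$ consists of $|C|$ and of the map
$g\mapsto(\kappa(gx_C),\lambda(gx_C))$ on the plain words of length at most $r+2L$.
There are $O(1)$ types. The \emph{opposite} type is obtained by changing all the labels.
By symmetry, opposite types have the same expected number of cycles. The type of a cycle
depends on $O(1)$ labels, and each label affects the types of $O(1)$ cycles, so these
numbers have variance $O(n)$. We can therefore fix $\lambda$ so that the numbers of
cycles of any two opposite types differ by $O(\sqrt n)$.

As long as there are unpaired cycles $C$ and $C'$ of opposite types at distance more than
$r+2L$ in the current graph $\Lambda_\varphi$, we let $\varphi$ exchange $\sigma^bx_C$
and $\sigma^bx_{C'}$ for all $b$. The degrees stay at most $5$. So if two opposite types
both have unpaired cycles at the end, they have only $O(1)$ of them. Hence $O(\sqrt n)$
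pancakes remain unpaired. Property (a) follows from the definition of a type, since
$\sigma^b$ with $0\leq b<L$ is a plain word of length less than $2L$.

We prove (b) by induction on the length of the walk. Among the pairs of cycles whose
$\varphi$-edges the walk uses, let $C,C'$ be the one formed last. If the walk crossed
between $C$ and $C'$ by a $\varphi$-edge only once, then the rest of the walk, together
with at most $2L$ edges of $\Lambda$ connecting its ends, would show that $C$ and $C'$
were too close. So it crosses at least twice. The part between two successive crossings
uses only older edges, and so it starts and ends on the same one of $C$ and $C'$.
If this part has no $\varphi$-edge, we have found a backtrack. Otherwise we apply the
induction hypothesis to it.
\end{proof}

Let $G_t$ be the configuration $G[U]$, where $U$ is the set of paired pancakes of $U_t$.
This set is $\varphi$-invariant by Lemma~\ref{lem:pairing}(a). Let $H_t$ consist of the
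switches $h_x$ of $G_{t-1}$ for all paired $x$ with $\tau(x)=t$, $\lambda(x)=0$ and
$\sigma x\neq x$. By (T1), no two of them change the same list. Thus they have no common
sides and $G_t=G_{t-1}\cdot H_t$. There are at most $n/2$ switches in total.
Moreover, $G_0$ is within distance $2n/L$ of $G(W)$, and $G_{T_0}$ is within distance
$O(\sqrt n)$ of $G(I_n)$. It remains to choose $B$ and to subdivide the rounds so that
the schedule becomes safe.

From now on, distances between pancakes are measured in $\Lambda_\varphi$ unless stated
otherwise. Let $B_2$ be the set of pancakes within distance $r+5$ of an unpaired pancake,
so $|B_2|=O(\sqrt n)$.

A segment of $G_t$ either is a segment of $G_{t-1}$ or contains a new joint of a switch
of $H_t$. Hence $G_0,\dots,G_{T_0}$ together have at most $n+3\ell n/2\leq2\ell n$
different segments with exactly $\ell$ pancakes. Take each pancake independently with
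probability $1/L$, and add one pancake from each such segment that was missed. The
expected size of the resulting set is at most $n/L+2\ell ne^{-\ell/L}\leq 2n/L$.
So some set $B_3$ with $|B_3|\leq2n/L$ meets all these segments.

Fix $t$ and delete the old joints of all the switches of $H_t$ from the rings of
$G_{t-1}$ that contain them. Those of the resulting segments that avoid
$B_1\cup B_2\cup B_3$ are called \emph{links}. A link has fewer than $\ell$ pancakes.
An \emph{$i$-link from $h$ to $h'$} is a link whose ends are the side $v_i$ of $h$ and
the side $u_{i+1}$ of $h'$; we allow $h=h'$. The links form the edges of a graph on
$H_t$, and we speak of its \emph{components}.

\begin{lemma}
\label{lem:links}
The links have the following properties.
\begin{enumerate}[(a)]
\item Every link is an $i$-link for some $i$.
\item For every component there is an $i$ such that the component has no $i$-link.
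\item For each $i$, the $i$-links form no directed cycle of length $j$ with
$2\leq j\leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of a list $S_y$ are sides of the pancakes $wy$, where $w$ is one of the words
\begin{equation}
\label{eq:words}
p\varphi,\quad \varphi,\quad 1,\quad \varphi q^{-1}p,\quad q^{-1}p,\quad p.
\end{equation}
So the two pancakes of a joint in a list are connected by a word of length at most $5$.
The same holds for $x$ and the pancake of any side of $h_x$.

Suppose that some link has an end in $h_x\in H_t$. The link avoids $B_2$, so all
pancakes within distance $r$ of $x$ are paired. We construct a map from a neighbourhood
of $x$ to the double. For a word $w$, let $\bar w$ be obtained by deleting the letters
$\varphi$, and let $e(w)\in\Z_2$ be the parity of their number. Deleting the leftmost
$\varphi$ repeatedly and using Lemma~\ref{lem:pairing}(a), we get
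\[
\kappa(wx)=\kappa(\bar wx),\qquad \lambda(wx)=\lambda(\bar wx)+e(w)
\]
for all $w$ of length at most $r$. For $w$ of length at most $r/2$ define
\[
f(wx):=(\bar wx,\ e(w)).
\]
This is well defined. Indeed, if $wx=w'x$, then $\bar wx=\bar w'x$ by (T1), and
comparing the labels gives $e(w)=e(w')$. Within its domain, $f$ commutes with all the
letters and preserves $\lambda$ and $\kappa$, where $\kappa(z,j):=\kappa(z)$.
By (T1) it has two more properties. First, $\sigma y=y$ if and only if
$\sigma f(y)=f(y)$. Second, every $y$ with $\tau(y)=t$ and $\lambda(y)=0$ is mapped to
$(x,0)$.

Consequently, within distance $r/4$ of $x$, the map $f$ takes each list $S_y$ of
$G_{t-1}$ term by term to the list $S_{f(y)}$ of $\widetilde G[U_{t-1}]$. It takes each
switch of $H_t$ side by side to $\tilde h:=h_{(x,0)}$. Whether a joint in $S_y$ is an old
joint of a switch at time $t$ depends only on its position in the list and on $\tau(y)$
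and $\tau(\sigma y)$. So a joint is an old joint of a switch of $H_t$ exactly when its
image is an old joint of $\tilde h$. It follows that each link in this range is mapped to
an arc of $\tilde h$ that has the same number of pancakes and avoids $B_1\times\Z_2$.

\begin{enumerate}[(a)]
\item
By~\eqref{eq:cycles} and Lemma~\ref{lem:double}, the image of a link is a proper arc.
The link is therefore an $i$-link for some $i$.

\item
Let $\mathcal I(x)$ be the set of those $i$ for which $\tilde h$ has an arc with ends
$v_i,u_{i+1}$ that avoids $B_1\times\Z_2$ and has fewer than $\ell$ pancakes.
By Lemma~\ref{lem:double}, some index is missing from $\mathcal I(x)$. Every $i$-link
with an end in $h_x$ has $i\in\mathcal I(x)$.

The set $\mathcal I(x)$ is determined by the values $\kappa(gx)$ and $\lambda(gx)$ for
plain words $g$ of length at most $r/4$, because by (T1) these values also tell which of
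the pancakes $gx$ coincide. If a link connects $h_x$ and $h_{x'}$, then $f(x')=(x,0)$,
and so these values are the same for $x$ and $x'$. Thus $\mathcal I$ is constant on each
component.

\item
Suppose that the switches of $x=x_0,x_1,\dots,x_{j-1}$ form such a cycle, and let
$x_j=x_0$. Following the link from $h_{x_a}$ to $h_{x_{a+1}}$ and using the
words~\eqref{eq:words}, we obtain a word of length at most $5\ell$ that maps $x_a$ to
$x_{a+1}$. This word depends only on which terms of the lists are visited, and that is
preserved by $f$. All the links of the cycle are mapped to the same arc of $\tilde h$,
so we obtain the same word for every $a$.

Call a pair $(w,y)$ a \emph{witness} if $w$ is a word of length at most $5\ell$ and
\[
w^jy=y,\qquad wy\neq y,\qquad f(wy)=f(y).
\]
We have just found a witness with $y=x$. We will show that every witness gives another
one whose word is shorter and whose pancake is within distance $5L\ell$ of the previous
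one. This leads to a contradiction in at most $5\ell$ steps. By the choice of $r$, all
the pancakes met in these steps lie in the domain of $f$.

Let $(w,y)$ be a witness. Since $f(wy)=f(y)$, the word $w$ has an even number of letters
$\varphi$, and by (T1) it is not plain. By Lemma~\ref{lem:pairing}(b), the closed walk
from $y$ given by $w^j$ contains a backtrack. It corresponds to a subword
$\varphi g\varphi$ with $g$ plain. This subword is not longer than $w$, because $w$ has
at least two letters $\varphi$. Moving $y$ along the walk and shifting $w$ cyclically
gives a witness again, since the letters act as bijections commuting with $f$.
We may thus assume that
\[
w=w'\varphi g\varphi\qquad\text{and}\qquad g\varphi y=\sigma^b\varphi y
\quad\text{for some }0\leq b<L.
\]
Let $z$ be any of the pancakes $w^ay$. Then $f(z)=f(y)$, so
$f(g\varphi z)=f(\sigma^b\varphi z)$. In the double, $\varphi$ commutes with $p$ and $q$,
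and hence also $f(gz)=f(\sigma^bz)$. Now (T1) gives $g\varphi z=\sigma^b\varphi z$ and
$gz=\sigma^bz$. Therefore
\[
\varphi g\varphi z=\varphi\sigma^b\varphi z=\sigma^bz=gz .
\]
So $w'g$ acts on all the pancakes $w^ay$ in the same way as $w$, and $(w'g,y)$ is a
shorter witness. \qedhere
\end{enumerate}
\end{proof}

Shifting the indices of a switch cyclically changes neither its effect nor which arcs are
proper. By Lemma~\ref{lem:links}(b), we can shift them simultaneously within each
component so that there are no $3$-links. Then no link has an end $v_3$ or $u_1$.

The $1$-links form disjoint loops, directed paths, and directed cycles longer than $L$.
By removing at most $2|H_t|/L$ of them, we leave only loops and paths with at most $L$
switches. Do this for every $t$, and let $B_4$ contain one pancake of each removed link.
Then $|B_4|\leq n/L$. The set $B:=B_1\cup B_2\cup B_3\cup B_4$ satisfies
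\[
|B|\leq \frac{6n}{L}+O(\sqrt n)\leq\eps n .
\]
Split each $H_t$ into $L$ rounds, some possibly empty, by going backwards along the
paths. Thus if a $1$-link avoiding $B$ leads from $h$ to $h'\neq h$, then $h'$ is in an
earlier round than $h$. This gives a schedule with $T:=LT_0$ rounds.

Every ring of $G_0=G(p)$ meets $B_1$. To verify safety, let $h\in H_t$. Let
$J\subseteq H_t\setminus\{h\}$ contain all the switches of $H_t$ from rounds earlier than
that of $h$ and none from later rounds. Consider an arc of $h$ in $G_{t-1}\cdot J$ that
avoids $B$. It consists of links connected by old or new joints of other switches.
Each of these links and joints has one $u$-end and one $v$-end. So we can traverse the
arc from a side $v_i$ of $h$ to a side $u_{i'}$ of $h$, passing each link from its
$v$-end to its $u$-end. There are three cases.

\begin{itemize}
\item
The arc starts at $v_1$. Its first link is a $1$-link from $h$ to some $h'$.
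If $h'\neq h$, then $h'\in J$, and the arc continues by the new joint $\{u_2,v_3\}$ of
$h'$. But no link starts at $v_3$. So $h'=h$ and the arc is proper.
\item
The arc ends at $u_2$. Its last link is a $1$-link from some $h'$ to $h$.
If $h'\neq h$, then $h'\notin J$, and this link is preceded by the old joint
$\{u_1,v_1\}$ of $h'$. But no link ends at $u_1$. So $h'=h$ and the arc is proper.
\item
Otherwise the arc starts at $v_2$ and ends at $u_3$, so it is proper.
\end{itemize}
Thus the schedule is $B$-safe.
\end{proof}

\section{The number of moves in the worst case}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For every $\eps>0$ there is $K$ such that, for every $n$, every permutation of $n$
elements can be sorted by at most $(1/2+\eps)n$ transpositions and at most $K$ flips.
\end{theorem}
\begin{proof}
We can assume $\eps<1$. For large $n$, apply Theorem~\ref{thm:schedule} and then
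Theorem~\ref{thm:perform}, both with $\eps/9$. The number of flips is bounded in terms
of $\eps$, and the number of transpositions is at most
\[
\frac n2+4\left(\frac{\eps n}{9}+\frac{\eps n}{9}\right)+\frac{\eps n}{9}
=\frac n2+\eps n .
\]
Forgetting the burnt sides gives the required sequence of moves. The finitely many
remaining values of $n$ are covered by increasing $K$, since flips alone sort every
permutation.
\end{proof}

\begin{corollary}
\label{cor:main}
As $n\to\infty$,
\[
\cp(n)=\frac n2+o(n)\qquad\text{and}\qquad \rt(n)=\frac n2+o(n).
\]
\end{corollary}
\begin{proof}
By~\cite[Theorem 1]{CSW} we have $\lfloor n/2\rfloor\leq\cp(n)\leq\rt(n)$.
A flip is a reversal, so Theorem~\ref{thm:main} gives $\rt(n)\leq(1/2+\eps)n+K$ for
every $\eps>0$.
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:main} also applies to travelling salesman tours.
Sierksma~\cite{Sierksma} bounded the diameter of the graph on the tours of $n$ cities in
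which two tours are adjacent if they differ in two or three edges. This diameter is
$n/2+o(n)$. The upper bound holds because a transposition or a flip changes at most three
edges of a tour. For the lower bound we count, as in~\cite{CSW}, the edges between odd
and even cities. Their number is always even, so one step changes it by at most $2$.
It equals $2$ for some tours and is at least $n-1$ for others.

Our proof needs the flips to turn some parts of the stack into mirror images of other
parts. Whether $\td(n)=n/2+o(n)$ is the question whether $K=0$ suffices in
Theorem~\ref{thm:main} for large $n$, and we leave it open.

Because of the large number of types in Lemma~\ref{lem:pairing}, the proof gives only a
very slow convergence of $\cp(n)/n$ to $1/2$. We expect the true error term to be much
smaller.

\begin{conjecture}
The number of cut-and-paste moves needed in the worst case satisfies
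\[
\cp(n)=\frac n2+O(1).
\]
\end{conjecture}

\end{document}
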